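\documentclass{article}
\usepackage{amsmath}

\begin{document}

\title{Exact perturbations on all scales for inflation with smooth exit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

Perturbations through a smooth exit from inflation were found exactly
by Maartens and Tilley for one decaying vacuum cosmology, in the
super-horizon limit. We solve the tensor problem for every wave number
and every monotone decay of a finite vacuum energy into a finite amount
of radiation. The graviton Bogoliubov coefficient is exactly that of an
instantaneous transition, averaged over the transition time with a
probability distribution that we give as a series of positive terms.
Hence the instantaneous transition produces the largest gravitational
wave spectrum at every frequency. We obtain sharp bounds on its error
and characterize the possible shapes of the cut-off. For the original
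model we also solve the scalar problem on all scales, and show that both
spectra lie between their exact long- and short-wave asymptotes.

\end{abstract}

\section{Introduction}

The perturbations left by inflation depend on how inflation ends. The
usual calculation joins inflation to the radiation era at an instant
\cite{st,al,dm}. For gravitational waves from de Sitter inflation this
gives a flat energy spectrum, which has to be cut off by hand at high
frequency. A smooth exit supplies the cut-off, at the price of a harder
mode equation. Maartens and Tilley \cite{mt} took the smooth decaying
vacuum cosmology of \cite{gmn}, and solved the scalar and tensor
equations exactly with the gradient terms dropped. With those terms
kept, they found separate approximations for early and late times, whose
constants were left unrelated. Super- and sub-horizon solutions for
wider families of exits followed in \cite{se}.

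Later work has reached short wavelengths mostly by numerical or
approximate methods. The tensor equation for the Hubble rate of
\cite{mt} was integrated numerically in \cite{tl}, and numerical and
semi-analytic schemes for other backgrounds are developed in
\cite{wwx,bd}. An exponential cut-off was found semi-analytically in
\cite{ps} and in the Born approximation in \cite{hm}, which also
discusses exact solutions for piecewise linear and quadratic smoothings
of the potential. For sharp transitions and short waves, the spectrum is
approximately given by a Fourier transform of the transition profile
\cite{imy}. This is the closest precursor of our result, but Born-type
formulas fail for long waves. Some model-independent inequalities are
also known. These include Visser's upper bound \cite{v}, whose basic form
grows exponentially with the wavelength, and lower bounds on spectral
moments in asymptotically static universes \cite{as}.

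Here we remove both restrictions of \cite{mt} for tensor perturbations:
the wave number and the decay law of the vacuum are arbitrary. The class
of models is described in Section 2. In Section 3 we show that the
Bogoliubov coefficient is
\[
\beta_k={k_*^2\over 2k^2}\int e^{-2ik\bar\eta}\,dP(\bar\eta)\,,
\]
where the prefactor is the instantaneous result and $P$ is a
\emph{probability} measure, independent of $k$. The positivity of $P$
gives a sharp upper bound on the spectrum, a sharp lower bound for long
waves, and a one-integral approximation with an error bound valid for
all $k$. To our knowledge, the representation and these consequences are
new. For the model of \cite{mt} we then treat the scalar equation with
its gradient term, and connect the early and late eras for both types of
perturbation. Section 4 extends the upper bound to inflation that is not
asymptotically de Sitter.

\section{The inflationary model}

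Consider a flat Friedmann universe containing vacuum energy $\Lambda$
and radiation of density $\rho$. With $8\pi G=1$,
\begin{equation}
3H^2=\rho+\Lambda\,,\qquad d(a^4\rho)=-a^4\,d\Lambda\,.
\label{fe}\end{equation}
We assume only that:\\
(a) $\Lambda(a)$ is non-increasing, from a finite value
$\Lambda_{\rm I}=3H_{\rm I}^2>0$ at $a=0$ to zero at $a=\infty$;\\
(b) there is no initial radiation, i.e.\ $a^4\rho\to0$ as $a\to0$;\\
(c) a finite amount of radiation is created, i.e.\ $a^4\rho$ is bounded.

Conditions (b) and (c) correspond to those imposed in \cite{gmn,mt}. We
allow $\Lambda$ to jump, and a single jump is the instantaneous
transition. The split into vacuum and radiation need not be taken
literally, since $4\Lambda$ is the Ricci scalar $(1-3w)\rho_{\rm T}$,
where $\rho_{\rm T}$ and $w\rho_{\rm T}$ are the total density and
pressure. Thus (a) holds for any matter whose density is initially
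finite and whose index $w$ rises monotonically from $-1$ to ${1\over3}$.

Define an average over the decay, and an associated epoch and wave
number, by
\begin{equation}
\langle f\rangle={1\over\Lambda_{\rm I}}\int f\,|d\Lambda|\,,\qquad
a_*=\langle a^4\rangle^{1/4}\,,\qquad k_*=a_*H_{\rm I}\,.
\label{av}\end{equation}
By (b), $a^4\rho=\int_0^a a^4|d\Lambda|$. Hence
$0\le\rho\le\Lambda_{\rm I}-\Lambda$, so that $H\to H_{\rm I}$ as
$a\to0$. By (c), $a_*$ is finite, and as $a\to\infty$,
\begin{equation}
a^4\rho\to\Lambda_{\rm I}a_*^4\,,\qquad
a^4\Lambda\le\int_a^\infty a^4|d\Lambda|\to0\,.
\label{late}\end{equation}
An instantaneous transition at $a_*$ therefore has the same initial
Hubble rate and the same final radiation content as the given model.

Let a prime denote $d/d\eta$, with $\eta$ the conformal time. From
(\ref{fe}) and $a'=a^2H$ we have $H'=-{2\over3}a\rho$, and so
\begin{equation}
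U\equiv{a''\over a}={2\over3}a^2\Lambda\,,\qquad
V\equiv a\left({1\over a}\right)''=-aH'={2\over3}a^2\rho\,.
\label{uv}\end{equation}
Thus $H$ is non-increasing, $a'$ rises from $0$ to
$a'_\infty=H_{\rm I}a_*^2$, and $\eta$ covers the real line. Both $U$
and $V$ are non-negative. They are integrable, because
$U+V=2a^2H^2=O(\eta^{-2})$ at each end.

In the absence of anisotropic stress, a tensor mode obeys \cite{mfb}
\begin{equation}
(a^2h')'+k^2a^2h=0\,,\qquad\mbox{i.e.}\qquad
\mu''+(k^2-U)\mu=0\,,\quad \mu=ah\,.
\label{te}\end{equation}
Since $U$ is integrable, for each $k>0$ there is a unique (Bunch--Davies)
solution with
\begin{equation}
\mu\to e^{-ik\eta}\quad(\eta\to-\infty)\,,\qquad
\mu\to\alpha_ke^{-ik\eta}+\beta_ke^{ik\eta}\quad(\eta\to\infty)\,.
\label{bd}\end{equation}
The number of gravitons per mode is $|\beta_k|^2$. At late times their
energy per unit $\ln k$, relative to the radiation, is
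\begin{equation}
\Omega(k)={k^4|\beta_k|^2\over\pi^2a^4\rho}
={H_{\rm I}^2\over12\pi^2}\,S(k)\,,\qquad
S(k)\equiv{4k^4\over k_*^4}\,|\beta_k|^2\,.
\label{om}\end{equation}
An instantaneous transition at time $\bar\eta$ gives
$\beta_k=(k_*^2/2k^2)e^{-2ik\bar\eta}$, so that $S=1$ \cite{al}.

The model of \cite{mt} is the special case
\begin{equation}
H={2H_{\rm e}a_{\rm e}^2\over a^2+a_{\rm e}^2}\,,\qquad
\Lambda={12H_{\rm e}^2a_{\rm e}^6\over(a^2+a_{\rm e}^2)^3}\,,
\label{mt}\end{equation}
for which $H_{\rm I}=2H_{\rm e}$ and $a_*=a_{\rm e}$. The equation used
there for Bardeen's potential is
\begin{equation}
a^2{d^2\Phi\over da^2}+{4a^3\over a^2+a_{\rm e}^2}{d\Phi\over da}
+\left[{k^2\over a^2H^2}-{2a_{\rm e}^2\over a^2+a_{\rm e}^2}\right]\Phi=0\,.
\label{se}\end{equation}
Once the gradient term is kept, its coefficient matters. Equation
(\ref{se}) has unit rest-frame sound speed, and is exact when (\ref{mt})
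is driven by a canonical scalar field. Any other constant speed $c>0$ is
covered by $k\to ck$. We do not consider a strictly adiabatic fluid,
whose squared sound speed would be negative at early times.

\section{Perturbation solutions}

\subsection{Tensor perturbations on all scales}

The potential $U$ decays only as $2/\eta^2$ in the past, so an expansion
in $U$ breaks down as $k\to0$. We work instead with the momentum
$\varpi=iah'/k$, which obeys the equation dual to (\ref{te}) under
$a\to1/a$ \cite{bgv}:
\begin{equation}
\varpi''+(k^2-V)\varpi=0\,.
\label{du}\end{equation}
Write $\varpi=e^{-ik\eta}M_k$ and $b=ae^{-ik\eta}$. The identity
$[(a\varpi)'/a^2]'=(\varpi''-V\varpi)/a$ shows that every solution of
(\ref{du}) gives a solution of (\ref{te}), through
\begin{equation}
h={i\over ka^2}\,(bM_k)'\,,\qquad h'=-{ik\over a^2}\,bM_k\,.
\label{h}\end{equation}
This satisfies the initial condition in (\ref{bd}) if $M_k\to1$ and
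$M_k'\to0$ in the past. Equation (\ref{du}) then becomes
\begin{equation}
e^{-2ik\eta}M_k'(\eta)=\int_{-\infty}^\eta e^{-2ik\eta_1}V(\eta_1)
M_k(\eta_1)\,d\eta_1\,,\qquad M_k(-\infty)=1\,.
\label{ie}\end{equation}
The usual iteration of scattering theory (see e.g.\ \cite{dt}) gives
$M_k=\sum_{j\ge0}M_k^{(j)}$, where $M_k^{(0)}=1$ and
\begin{equation}
M_k^{(j)}(\eta_0)=\int_{\eta_0>\eta_1>\dots>\eta_{2j}}
e^{2ik(\eta_1-\eta_2+\dots-\eta_{2j})}
\prod_{l=1}^jV(\eta_{2l})\;d\eta_1\cdots d\eta_{2j}\,.
\label{ser}\end{equation}

We control this series by summing it at $k=0$. The function
\begin{equation}
M_0={H_{\rm I}\over a}\int_{-\infty}^\eta a^2\,d\eta
={H_{\rm I}\over a}\int_0^a{da\over H}
\label{m0}\end{equation}
satisfies $(aM_0)'=H_{\rm I}a^2$, and hence $M_0''=VM_0$. Since $H$ is
non-increasing, $M_0$ is non-decreasing and $1\le M_0\le H_{\rm I}/H$.
Also $M_0'=a(H_{\rm I}-HM_0)\to0$ in the past. Thus $M_0$ solves
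(\ref{ie}) with $k=0$. Iterating that equation $n$ times gives
$M_0=\sum_{j<n}M_0^{(j)}+R_n$, with $0\le R_n\le M_0M_0^{(n)}$. The
partial sums are bounded by $M_0$, so $M_0^{(n)}\to0$ and $R_n\to0$.
The series at $k=0$ therefore sums to (\ref{m0}). For real $k$, each
term and its $\eta$-derivative are bounded in modulus by their values at
$k=0$. Hence (\ref{ser}) converges absolutely and uniformly in $k$, it
solves (\ref{ie}), and
\begin{equation}
|M_k|\le M_0\le{H_{\rm I}\over H}\,,\qquad |M_k'|\le M_0'\,.
\label{dom}\end{equation}
Equations (\ref{h}) and (\ref{ser}) give the vacuum mode for all $k>0$
and all times.

To find $\beta_k$, we integrate
$[e^{-ik\eta}(\mu'+ik\mu)]'=e^{-ik\eta}U\mu$ over the real line. The
left side gives $2ik\beta_k$. Using (\ref{uv}) and (\ref{h}) on the
right, we obtain $6k^2\beta_k=J(k)$, where
\begin{equation}
J(k)=2\int\Lambda\,b\,(bM_k)'\,d\eta
=\int\Lambda\left[(b^2M_k)'+b^2M_k'\right]d\eta\,.
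\label{j}\end{equation}
This integral also makes sense at $k=0$, where it can be evaluated:
\begin{equation}
J(0)=2H_{\rm I}\int\Lambda a^3\,d\eta=3H_{\rm I}\int a''\,d\eta=3k_*^2\,.
\label{j0}\end{equation}
Now integrate the first term on the right of (\ref{j}) by parts. By
(\ref{dom}) the boundary term is at most
$H_{\rm I}\Lambda a^2/H=H_{\rm I}\Lambda a^4/a'$. This vanishes as
$a\to0$, and by (\ref{late}) it vanishes as $a\to\infty$. In the second
term, substitute (\ref{ie}) and exchange the integrations. The result is
\begin{equation}
J(k)=\int e^{-2ik\eta}M_k\,dm\,,\qquad
dm=-a^2\,d\Lambda+V(\eta)\left(\int_\eta^\infty a^2\Lambda\,d\eta_1\right)d\eta\,.
\label{dm}\end{equation}
By condition (a), $m$ is a \emph{positive} measure. At $k=0$ these steps
are legitimate because every integrand is non-negative, and the total is
finite by (\ref{j0}). For $k>0$ they are then justified by (\ref{dom}).

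Finally we insert (\ref{ser}) into (\ref{dm}). The wave number enters
the $j$th term only through the factor $e^{-2ik\bar\eta}$, where
\begin{equation}
\bar\eta=\eta_0-\eta_1+\eta_2-\dots+\eta_{2j}\,,\qquad
\eta_{2j}\le\bar\eta\le\eta_0\,.
\label{bar}\end{equation}
Define a measure $P$ on the real line by
\begin{equation}
\int f\,dP={1\over3k_*^2}\sum_{j=0}^\infty\;
\int_{\eta_0>\dots>\eta_{2j}}f(\bar\eta)\,
\prod_{l=1}^jV(\eta_{2l})\;dm(\eta_0)\,d\eta_1\cdots d\eta_{2j}\,.
\label{p}\end{equation}
It is positive, and by (\ref{j0}) its total mass is one. Thus for every
model satisfying (a)--(c), and every $k>0$,
\begin{equation}
\boxed{\;\beta_k={k_*^2\over2k^2}\,T(k)\,,\qquad
T(k)=\int e^{-2ik\bar\eta}\,dP(\bar\eta)\,,\qquad S=|T|^2\,,\;}
\label{main}\end{equation}
with $P$ the probability measure (\ref{p}). This is our main result.
\emph{The Bogoliubov coefficient of a gradual exit is an average of
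those of instantaneous exits.}

It follows at once that
\begin{equation}
|\beta_k|\le{k_*^2\over2k^2}\,,\qquad
\Omega(k)\le{H_{\rm I}^2\over12\pi^2}\qquad\mbox{for all }k>0\,.
\label{ub}\end{equation}
Unless $\Lambda$ is a single step, there is an interval on which both
$\rho$ and $\Lambda$ are positive. On that interval the second term of
$dm$ has positive density, so $e^{-2ik\bar\eta}$ is not $P$-almost
everywhere constant, and $|T(k)|<1$. Equality in (\ref{ub}) at even one
wave number therefore forces the transition to be instantaneous.

Monotonicity of $\Lambda$ cannot be weakened to $-1\le w\le{1\over3}$.
Let the vacuum turn entirely into radiation at $\eta=0$, back into
vacuum at $\eta=\delta$, and into radiation again at $\eta=2\delta$.
Equation (\ref{dm}) still holds, with $m$ a signed measure and
$M_k=1+O(\delta^2)$ on its support. It gives
\[
{J(k)\over J(0)}=1-e^{-2ik\delta}+e^{-4ik\delta}+O(\delta)\,.
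\]
At $k=\pi/2\delta$ the spectrum approaches nine times the instantaneous
value as $\delta\to0$.

\subsection{Super-horizon perturbations}

Equations (\ref{h}) and (\ref{dom}) give, at all times,
\begin{equation}
|h|\le{H_{\rm I}\over k}\left(1+{k\over aH}\right)\,,\qquad
\left|{dh\over d\ln a}\right|\le{H_{\rm I}\over k}
\left({k\over aH}\right)^2\,.
\label{fr}\end{equation}
As $k\to0$, dominated convergence gives $kh\to iH_{\rm I}$ at each fixed
time, and $T\to1$. This recovers the constant tensor mode of \cite{mt}
and fixes its amplitude, while (\ref{fr}) bounds its drift at finite $k$.

We can also say how accurate the instantaneous approximation is.
Suppose that $\Lambda$ falls from $\Lambda_{\rm I}$ to zero within a
conformal interval of length $\Delta\eta$. Then $V$ vanishes before the
interval and $m$ vanishes outside it, so by (\ref{bar}) $P$ is supported
in the interval. With the origin of $\eta$ at the midpoint we have
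$|2k\bar\eta|\le k\Delta\eta$, and the real part of $T$ gives
\begin{equation}
\cos^2(k\Delta\eta)\le S(k)\le1\qquad\mbox{for}\quad
k\Delta\eta\le{\pi\over2}\,.
\label{cos}\end{equation}
The decay may last any number of e-folds. We show below that the lower
bound is sharp.

Whatever the duration,
$1-S(k)=2\iint\sin^2[k(\bar\eta_1-\bar\eta_2)]\,dP(\bar\eta_1)\,dP(\bar\eta_2)$.
Since $|\sin n\theta|\le n|\sin\theta|$,
\begin{equation}
1-S(nk)\le n^2\,[1-S(k)]\,,\qquad n=2,3,\dots
\label{dbl}\end{equation}
This limits how abruptly the spectrum can leave its plateau. For
example, a cut-off $S=\exp[-(k/k_0)^\sigma]$ with $\sigma>2$ is
impossible.

\subsection{Sub-horizon perturbations}

Because $P$ is positive and has mass one, any part of (\ref{p}) may be
discarded at a known cost: the error in $T$ is at most the discarded
mass, for every $k$. Keep only the term $-a^2d\Lambda$ of $dm$, with
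$j=0$. Since $3k_*^2=\Lambda_{\rm I}a_*^2$, we find
\begin{equation}
\left|\,T(k)-{\langle a^2e^{-2ik\eta}\rangle\over\langle a^4\rangle^{1/2}}\,
\right|\le1-{\langle a^2\rangle\over\langle a^4\rangle^{1/2}}\,.
\label{one}\end{equation}
Suppose the decay takes place between $a_1$ and $a_2=a_1e^{\Delta N}$.
Averaging $(a^2-a_1^2)(a_2^2-a^2)\ge0$ gives Kantorovich's inequality,
\[
(a_1^2+a_2^2)\langle a^2\rangle\ge\langle a^4\rangle+a_1^2a_2^2
\ge2a_1a_2\langle a^4\rangle^{1/2}\,.
\]
The right side of (\ref{one}) is then at most
\begin{equation}
1-{1\over\cosh\Delta N}\le{1\over2}(\Delta N)^2\,.
\label{err}\end{equation}
A single Fourier integral thus gives $T$ across the plateau and the
cut-off, with an absolute error of second order in the duration. By
contrast, the Born approximation
$(2ik)^{-1}\int Ue^{-2ik\eta}d\eta$ grows only as $k^{-1}$ for small $k$,
and misses the plateau.

Equation (\ref{main}) says that the spectrum is the squared modulus of a
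characteristic function. Up to rescaling of $k$ and passage to limits,
there is no other restriction on its shape. Indeed, let $X$ be any
bounded random variable, and take $\Lambda(a)/\Lambda_{\rm I}$ to be the
probability that $a_0e^{\delta X}>a$. This model satisfies (a)--(c), with
$\Delta N=O(\delta)$. Since $|d\ln H/d\ln a|\le2$, the conformal time at
$a_0e^{\delta X}$, measured from $a_0$, obeys
$a_0H_{\rm I}\eta=\delta X+O(\delta^2)$. Equations (\ref{one}) and
(\ref{err}) then give
\begin{equation}
S\left({a_0H_{\rm I}\,\xi\over2\delta}\right)\to
\left|{\rm E}\,e^{-i\xi X}\right|^2\qquad\mbox{as }\delta\to0\,,
\label{conv}\end{equation}
uniformly for bounded $\xi$, where E is the expectation. Unbounded $X$
are reached by truncation. The choice $X=\pm1$, with equal
probabilities, approaches the lower bound in (\ref{cos}).

\subsection{Scalar and tensor perturbations in the original model}

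For the Hubble rate (\ref{mt}) we can include the scalar modes, and find
both cut-offs with a relative error estimate. Put
\[
N=\ln{a\over a_{\rm e}}\,,\qquad\kappa={k\over a_{\rm e}H_{\rm e}}\,,
\qquad\tau=a_{\rm e}H_{\rm e}\eta=\sinh N\,,
\]
so that $k/aH=\kappa\cosh N$. In this subsection, subscripts
$N,\tau,x,s,r$ denote derivatives. Equation (\ref{se}) is solved for
every $k$ by
\begin{equation}
\Phi={a^{1/2}\over a^2+a_{\rm e}^2}\,\psi(N)\,,\qquad
\psi_{NN}+\left(\kappa^2\cosh^2N-{9\over4}\right)\psi=0\,.
\label{ma}\end{equation}
Thus $\psi$ is a modified Mathieu function \cite{nist}: it solves
$\psi_{NN}=(\lambda-2q\cosh2N)\psi$ with
$\lambda={9\over4}-{1\over2}\kappa^2$ and $q={1\over4}\kappa^2$. At
$\kappa=0$, the solutions $\psi=e^{\pm3N/2}$ are the two modes of
\cite{mt}.

The variable $u=(\cosh N)^{1/2}\psi\propto\Phi/\sqrt\rho$ satisfies
\begin{equation}
u_{\tau\tau}+\left[\kappa^2-{2\over1+\tau^2}-{3\over4(1+\tau^2)^2}\right]u=0\,.
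\label{u}\end{equation}
The vacuum mode has $u\to e^{-i\kappa\tau}$ in the past. Its scalar
Bogoliubov coefficient $\gamma_k$ is the coefficient of
$e^{i\kappa\tau}$ in the future.

We evaluate $\gamma_k$ and $\beta_k$ at the complex turning point
$\tau=-i$, i.e.\ $N=-i\pi/2$. (The use of complex turning points goes
back to \cite{pk}; scattering in the modified Mathieu equation was
treated by Floquet methods, for D3-branes, in \cite{gh}.) The half-strip
${\rm Re}\,N\le0$, $-\pi/2\le{\rm Im}\,N\le0$ maps onto the third
quadrant of the $\tau$-plane. Both $u$ and $\mu$ obey an equation
$f_{\tau\tau}+(\kappa^2-W)f=0$, with $W$ analytic and $O(\tau^{-2})$ for
large $\tau$ in that quadrant. There $n=fe^{i\kappa\tau}$ is found by
iterating
\[
n(\tau)=1+\int_0^\infty{e^{2i\kappa t}-1\over2i\kappa}\,
W(\tau-t)\,n(\tau-t)\,dt\,.
\]
Since $\int_0^\infty|W(\tau-t)|dt=O(1/|\tau|)$, we have $n\to1$ and
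$n_\tau\to0$ throughout the quadrant. In particular, the vacuum
condition holds as $x\to\infty$ on the edge
\begin{equation}
N=-x-i\pi/2\,,\qquad\tau=-i\cosh x\,.
\label{edge}\end{equation}

\medskip\noindent
\emph{Scalar modes.} On (\ref{edge}), $\psi$ is a constant phase times
$\kappa^{1/2}\chi(x)$, where $\chi$ is the real solution of
\begin{equation}
\chi_{xx}=Q\chi\,,\qquad Q=\kappa^2\sinh^2x+{9\over4}\,,\qquad
\chi\sim{e^{-\kappa\cosh x}\over(\kappa\sinh x)^{1/2}}\quad(x\to\infty)\,.
\label{chi}\end{equation}
Since $Q>0$, we have $\chi>0$ and $\chi_x<0$ everywhere. The solution of
(\ref{ma}) with positive frequency in the future is
$\overline{\psi(-\overline N)}$, and its Wronskian with $\psi$ is
$2i\kappa\gamma_k$. Evaluating the Wronskian at $x=0$ gives
\begin{equation}
|\gamma_k|=-\chi(0)\,\chi_x(0)\,.
\label{ga}\end{equation}

To make this explicit, let $r=\cosh x-1$. Write $I$ and $K$ for the
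modified Bessel functions $I_{1/4}(\kappa r)$ and $K_{1/4}(\kappa r)$,
regarded as functions of $r$, and set
\[
\chi=\chi_0\,g(r)\,,\qquad
\chi_0=e^{-\kappa}\left({2r\over\pi\sinh x}\right)^{1/2}K\,.
\]
On (\ref{edge}) we have $u\propto r^{1/2}Kg$, and (\ref{u}) reads
\[
u_{rr}=\left[\kappa^2-{3\over16r^2}+{p(r)\over r}\right]u\,,\qquad
p(r)={35\over16(r+2)}+{3\over8(r+2)^2}\,.
\]
The function $r^{1/2}K$ solves this equation with $p$ omitted. Hence
$(rK^2g_r)_r=K^2pg$, with $g\to1$ at infinity. Integrating, and using
$(I/K)_r=1/(rK^2)$, we get $rK^2g_r=-\int_r^\infty K^2pg\,dt$ and
\begin{equation}
g(r)=1+\int_r^\infty K(t)^2\left[{I(t)\over K(t)}-{I(r)\over K(r)}\right]
p(t)\,g(t)\,dt\,.
\label{g}\end{equation}
The kernel lies between $0$ and $I(t)K(t)p(t)$. Iteration therefore
gives $g$ as a convergent series of positive terms, with
$1<g\le\exp\int_0^\infty IKp\,dr$. Near $x=0$,
\[
\chi_0={e^{-\kappa}\over2\sqrt\pi}\left[
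\Gamma({\textstyle{1\over4}})\left({\kappa\over4}\right)^{-1/4}+
\Gamma(-{\textstyle{1\over4}})\left({\kappa\over4}\right)^{1/4}x\right]+O(x^2)\,,
\]
and $\Gamma({1\over4})\Gamma(-{1\over4})=-4\sqrt2\,\pi$. Also
$\chi_0^2g_x=(2/\pi)e^{-2\kappa}rK^2g_r$. Thus (\ref{ga}) becomes the
exact connection formula
\begin{equation}
|\gamma_k|=e^{-2\kappa}g(0)\left[\sqrt2\,g(0)
+{2\over\pi}\int_0^\infty K^2p\,g\,dr\right]\,.
\label{gex}\end{equation}
In particular $|\gamma_k|>\sqrt2\,e^{-2\kappa}$. As $IK$ is bounded by a
constant times $(1+\kappa r)^{-1}$, we have
$\int IKp\,dr=O(\kappa^{-1}\ln\kappa)$ for large $\kappa$. Also
$\int K^2p\,dr=O(\kappa^{-1})$, because $K_{1/4}^2$ is integrable. Hence
\begin{equation}
|\gamma_k|=\sqrt2\,e^{-2\kappa}\left[1+O(\kappa^{-1}\ln\kappa)\right]\,.
\label{guv}\end{equation}

For long waves we use $s=x+\ln(\kappa/2)$. Then
\[
Q=Q_\kappa(s)=\left(e^s-{\textstyle{1\over4}}\kappa^2e^{-s}\right)^2+{9\over4}\,,
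\]
while the normalization $\chi\sim e^{-s/2}\exp(-e^s)$ is independent of
$\kappa$. The function $F_\kappa(s)=-\chi\chi_s$ has two useful
properties. First,
\[
(\ln F_\kappa)_s={\chi_s\over\chi}+Q{\chi\over\chi_s}\le-2\sqrt Q\le-3\,,
\]
where the last inequality is strict for $x\ne0$. Second, $-\chi\chi_s$
increases if a positive potential is increased on $[s,\infty)$ with the
normalization fixed. For if $Q_1\le Q_2$ there, then
\[
\chi_1^2\,(\chi_2/\chi_1)_s=-\int_s^\infty(Q_2-Q_1)\chi_1\chi_2\,ds\le0\,,
\]
and $\chi_2/\chi_1\to1$. Hence $\chi_2\ge\chi_1$ and
$-\chi_{2s}/\chi_2\ge-\chi_{1s}/\chi_1$.

Now let $\kappa_1<\kappa_2$ and $s_i=\ln(\kappa_i/2)$. Since
$Q_{\kappa_2}\le Q_{\kappa_1}$ on $[s_2,\infty)$, the two properties give
\[
F_{\kappa_2}(s_2)\le F_{\kappa_1}(s_2)<(\kappa_1/\kappa_2)^3F_{\kappa_1}(s_1)\,.
\]
By (\ref{ga}), $\kappa^3|\gamma_k|$ is strictly decreasing. To find its
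initial value, note that for $x\ge0$ and small $\kappa$, $Q_\kappa$ lies
between the potentials $e^{2s}+\nu^2$ with
$\nu^2={9\over4}-{1\over2}\kappa^2$ and $\nu^2={9\over4}$. These have the
solutions $(2/\pi)^{1/2}K_\nu(e^s)$. For either of them, as $\kappa\to0$,
the value of $-\chi\chi_s$ at $e^s=\kappa/2$ is asymptotic to
$\nu\Gamma(\nu)^2(4/\kappa)^{2\nu}/2\pi\sim12/\kappa^3$. Therefore
\begin{equation}
\sqrt2\,e^{-2\kappa}<|\gamma_k|<{12\over\kappa^3}\qquad
\mbox{for all }\kappa>0\,.
\label{gb}\end{equation}
The upper bound is asymptotically exact as $\kappa\to0$, and the lower
bound as $\kappa\to\infty$.

\medskip\noindent
\emph{Tensor modes.} The amplitudes
\[
A={a\over2}\left(h+{ih'\over k}\right)e^{ik\eta}\,,\qquad
B={a\over2}\left(h-{ih'\over k}\right)e^{-ik\eta}
\]
obey $A_N=e^{2i\kappa\tau}B$ and $B_N=e^{-2i\kappa\tau}A$, and run from
$(1,0)$ to $(\alpha_k,\beta_k)$. A second solution is
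$\big(\overline{A(-\overline N)},-\overline{B(-\overline N)}\big)$, which
tends to $(1,0)$ in the future. The determinant of the two solutions is
constant and equals $\beta_k$. Regarded as functions of $x$ on
(\ref{edge}), the amplitudes satisfy
\begin{equation}
A(x)=1+\int_x^\infty e^{2\kappa\cosh y}B(y)\,dy\,,\qquad
B(x)=\int_x^\infty e^{-2\kappa\cosh y}A(y)\,dy\,.
\label{ab}\end{equation}
Iteration again gives a series of positive terms, with $1<A\le e^L$,
where
\[
L=\iint_{0<y<z}e^{-2\kappa(\cosh z-\cosh y)}\,dy\,dz
\le\int_0^\infty\min\left\{z,{1\over2\kappa\sinh(z/2)}\right\}dz\,.
\]
Here we used $\cosh z-\cosh y\ge(z-y)\sinh(z/2)$. Thus $L$ is finite,
and is $O(\kappa^{-1}\ln\kappa)$ for large $\kappa$. At $x=0$ the
determinant gives $\beta_k=2A(0)B(0)$. Since
$\int_0^\infty e^{-2\kappa\cosh y}dy=K_0(2\kappa)$, the ratio
$\beta_k/2K_0(2\kappa)$ lies between $1$ and $e^{2L}$. Together with
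(\ref{ub}), this shows that
\begin{equation}
2K_0(2\kappa)<\beta_k<{2\over\kappa^2}\qquad\mbox{for all }\kappa>0\,,
\label{tb}\end{equation}
and again each bound is asymptotically exact at one end. The
gravitational wave spectrum is cut off as
\begin{equation}
S={\pi\over4}\,\kappa^3e^{-4\kappa}\left[1+O(\kappa^{-1}\ln\kappa)\right]\,.
\label{tuv}\end{equation}
For comparison, the single integral in (\ref{one}) is
\[
{3\over8}\int(1+\tau^2)^{-5/2}e^{-2i\kappa\tau}d\tau=\kappa^2K_2(2\kappa)\,,
\]
and its square has the same leading behaviour as (\ref{tuv}).

\section{Concluding remarks}

For every monotone decay of the vacuum satisfying (a)--(c), the tensor
Bogoliubov coefficient is an exact average of instantaneous ones. The
instantaneous approximation is therefore an upper bound at all
frequencies, and its error for long waves is bounded sharply by
(\ref{cos}). The general solution is a convergent series, with an
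explicit error bound, and not a closed form. Our scalar results are
confined to the model (\ref{mt}). Condition (a) excludes an oscillating
inflaton and a stiff era, and we have not included the later transition
to matter domination.

The assumption of a de Sitter past can be relaxed. Suppose that
$\Lambda$ is non-increasing after some epoch $a_0$ and tends to zero,
and that (c) holds. Before $a_0$, assume only that
$0\le-\dot H/H^2\le\epsilon$ for a constant $\epsilon<1$. This allows
$H$ to be unbounded in the past, as in power-law inflation. Since
$a|dH|\le\epsilon\,d(aH)/(1-\epsilon)$, the integral of $V$ up to $a_0$
is at most $\epsilon a_0H_0/(1-\epsilon)$, where $H_0=H(a_0)$.

Write $\varpi=C e^{-ik\eta}+De^{ik\eta}$, with $C$ and $D$ defined by
variation of constants in (\ref{du}). Then $|C|^2-|D|^2=1$ and
$2ikD'=V(Ce^{-2ik\eta}+D)$. The last term changes only the phase of $D$,
so $|D|'\le V|C|/2k$. This gives Visser's bound \cite{v},
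${\rm arsinh}\,|D|\le\int V\,d\eta/2k$.

Now compare with the model that is exactly de Sitter before $a_0$ and
agrees with the given one afterwards. It satisfies (a)--(c) with
$H_{\rm I}=H_0$. Denote its coefficients by $\hat\alpha_k$ and
$\hat\beta_k$. Then
$|\beta_k|\le|C||\hat\beta_k|+|D||\hat\alpha_k|$, with $C$ and $D$
evaluated at $a_0$. Applying (\ref{ub}) to $\hat\beta_k$, and using
$|\hat\alpha_k|^2-|\hat\beta_k|^2=1$, we obtain
\begin{equation}
{\rm arsinh}\,|\beta_k|\le{\rm arsinh}\left({H_0\,a'_\infty\over2k^2}\right)
+{\epsilon\over2(1-\epsilon)}\,{a_0H_0\over k}\,.
\label{sr}\end{equation}
For a strongly amplified mode we may take $a_0$ at horizon crossing. The
bound (\ref{ub}) on $\Omega$ then holds with $H_{\rm I}$ replaced by the
Hubble rate at crossing, up to a factor $1+O(\epsilon)$.

\end{document}
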